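\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\arabic*).},leftmargin=*}

\title{Sharp Stability of the Radial Hedgehog\\ and Its Minimality for Large Bend Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

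\begin{document}
\maketitle

\begin{abstract}
We study the radial hedgehog $x/|x|$ as an energy minimizer in the unit ball of $\R^d$. For $d=3$, we prove that the Dirichlet energy deficit of any unit vector field with radial boundary values controls its squared $H^1$-distance to a translated hedgehog. This confirms a conjecture of Bousquet and Lamy. We also find the optimal estimate in the remaining dimensions. No translation is needed for $d=5,6$, while for $d=4$ a squared logarithm is lost, with or without translations. Finally, we show that for arbitrary splay and twist constants, the hedgehog is the unique minimizer of the Oseen--Frank energy once the bend constant is large enough.
\end{abstract}

\section{Introduction}

In the Oseen--Frank theory, a nematic liquid crystal is described by a unit vector field $u$, the director. In the unit ball $B_1\subset\R^3$, its elastic energy is
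\begin{equation}\label{OF}
E_k(u):=\int_{B_1}k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2 .
\end{equation}
The saddle-splay term is left out, since the boundary values determine it. Each of the positive constants $k_1,k_2,k_3$ weighs one kind of distortion:
\begin{itemize}
\item the splay $\dv u$ measures how fast the integral lines of $u$ spread apart;
\item the twist $u\cdot\curl u$ measures how they wind around one another;
\item the bend $|u\times\curl u|$ is their curvature.
\end{itemize}
The basic point defect of the theory is the radial hedgehog $h(x):=x/|x|$. It has neither twist nor bend, and it is a critical point of $E_k$ for every $k=(k_1,k_2,k_3)$.

\subsection{Background}

When the three constants agree, \eqref{OF} is a multiple of the Dirichlet energy up to a null Lagrangian. Brezis, Coron and Lieb \cite{BCL} proved that $h$ is then the unique minimizer for its own boundary values. Lin \cite{Lin} proved its minimality among $\Sp^{d-1}$-valued maps on the unit ball of $\R^d$ for all $d\ge3$; the case $d\ge7$ goes back to J\"ager and Kaul \cite{JK}.

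The quantitative form of these theorems asks whether the energy deficit of a competitor $u$ controls $\int|\nabla u-\nabla h|^2$. This is true for $d\ge7$ by Hardy's inequality; see Hong \cite{Hong}. Bousquet and Lamy \cite{BL} recently observed that it is false for $d=3$ and $d=4$, because the singularity is too cheap to move. For $d=3$ they proved the estimate modulo translations among maps with a single discontinuity, and they conjectured that it holds for all $H^1$ maps \cite[Conjecture 1.5]{BL}. They also recorded the dimensions $d=5,6$ as open \cite[Remark 1.6]{BL}. Their proof uses that the map has degree one on every sphere around its singular point. A general competitor may have infinitely many singularities, and no such centre need exist.

For unequal constants, $h$ is the unique minimizer of $E_k$ if $k_1\le k_2$ \cite{Lin,Ou}. H\'elein \cite{Helein} showed that it is not a minimizer if $k_3<8(k_1-k_2)$. In the complementary range its second variation is non-negative \cite{CT,KO}, but the computations of Alouges and Ghidaglia \cite{AG} suggest that this does not always imply minimality. The first minimality result with $k_1>k_2$ is again in \cite{BL}. It assumes
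\begin{equation}\label{BLrange}
k_1\le k_2+\delta_0\min\{k_2,k_3\}
\end{equation}
for some $\delta_0\in(0,1/8]$, and it relies on the fact that minimizers have only one singularity when the constants are nearly equal \cite{AL}. Among competitors that are continuous away from the origin, one can take $\delta_0=1/8$. All these results require $k_1\le\frac98k_2$, however large $k_3$ may be.

In this article we prove the conjecture of Bousquet and Lamy, find the optimal stability estimate for $d=4,5,6$, and remove the restriction on $k_1/k_2$ when $k_3$ is large. The method resembles the scheme by which Huang and Yu \cite[Section 3]{HY} rule out energy concentration at the poles of a weakly anchored colloid. They argue by contradiction and rescale until the anchoring term disappears. The limiting map has a first integral, which they evaluate on the symmetry axis, where it must vanish. This leaves only trivial limits. (For earlier blow-up arguments at the boundary, see \cite{SU,CLR}.) Our maps have no symmetry and solve no equation. We find the first integral along the integral lines of the limiting map, and we evaluate it at spatial infinity.

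\subsection{Notations and Configuration Spaces}

Throughout, $d\ge3$ and $B_R$ is the ball of radius $R$ about the origin in $\R^d$. Integrals without a domain are over $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Repeated indices are summed. For $a\in\R^d$, we set
\[
r_a:=|x-a|,\qquad h_a:=\frac{x-a}{|x-a|}.
\]
The subscript is dropped when $a=0$. Let $\dot H^1$ be the completion of $C_c^\infty(\R^d;\R^d)$ under the norm $\|\nabla v\|$. Every $v\in\dot H^1$ satisfies the inequalities of Hardy and Sobolev,
\begin{equation}\label{HS}
\|v/r_a\|+\|v\|_{L^{2d/(d-2)}}\le C_d\|\nabla v\|,
\end{equation}
as well as the identity
\begin{equation}\label{divcurl}
\|\nabla v\|^2=\|\dv v\|^2+\tfrac12\|\nabla v-(\nabla v)^{\top}\|^2 .
\end{equation}

\begin{defn}\leavevmode
\begin{enumerate}
\item The class $\cA_d$ consists of all $u\in H^1(B_1;\Sp^{d-1})$ with $u=h$ on $\partial B_1$. We always extend such maps by $h$ outside $B_1$. The \textbf{deficit} of $u\in\cA_d$ is
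\[
\delta(u):=\int_{B_1}|\nabla u|^2-\int_{B_1}|\nabla h|^2 .
\]
\item The class $\cX$ consists of all $u\in H^1_{\loc}(\R^3;\Sp^2)$ satisfying the far-field condition $u-h\in\dot H^1$.
\end{enumerate}
\end{defn}

Clearly $\cA_3\subset\cX$. At infinity, $h_a-h=O(r^{-1})$ and $\nabla(h_a-h)=O(r^{-2})$, so $h_a-h\in\dot H^1$ when $d=3$. Hence $\cX$ is invariant under translations and dilations of $\R^3$.

For $u\in H^1_{\loc}(\R^d;\Sp^{d-1})$, we write $A:=\nabla u$, with entries $A_{ij}=\partial_ju_i$, and
\[
P:=I-u\otimes u,\qquad S:=\dv u,\qquad \bb:=Au=(u\cdot\nabla)u,\qquad U:=AP-\frac{S}{d-1}P .
\]
We call $\bb$ the bend of $u$. Since $A^\top u=0$, we have $\bb\cdot u=0$, $U=PUP$ and $\tr U=0$. Therefore
\begin{equation}\label{decomp}
A=\frac{S}{d-1}P+U+\bb\otimes u
\end{equation}
is an orthogonal decomposition. For $h_a$, both $U$ and $\bb$ vanish. If $d=3$, we also put $\tau:=u\cdot\curl u$. Then $\bb=-u\times\curl u$ and $|\curl u|^2=\tau^2+|\bb|^2$. Finally, we compare $u$ with $h_a$ through
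\[
v_a:=u-h_a,\qquad \sigma_a:=\dv v_a=S-\frac{d-1}{r_a},\qquad Y_a(u):=\int\frac{|v_a|^2}{r_a^2}.
\]
Note that $|v_a|^2=2(1-u\cdot h_a)\le4$.

\subsection{Main Results}

Our first result gives the stability of the hedgehog in every dimension.

\begin{thm}\label{thm1}
There are universal constants $C,c_0>0$ with the following properties.
\begin{enumerate}
\item For every $u\in\cA_3$, there is $a\in B_1$ such that
\[
|a|^2+\int_{\R^3}|\nabla u-\nabla h_a|^2\le C\,\delta(u).
\]
\item For every $u\in\cA_4\setminus\{h\}$, we have $\delta(u)>0$ and
\[
\int_{B_1}|\nabla u-\nabla h|^2\le C\,\delta(u)\log^2\Big(e+\frac1{\delta(u)}\Big).
\]
\item There are maps $u_j\in\cA_4\setminus\{h\}$ with $\delta(u_j)\to0$ and
\[
\inf_{a\in\R^4}\int_{B_1}|\nabla u_j-\nabla h_a|^2\ge c_0\,\delta(u_j)\log^2\Big(e+\frac1{\delta(u_j)}\Big).
\]
\item For every $d\ge5$ and $u\in\cA_d$,
\[
\int_{B_1}|\nabla u-\nabla h|^2\le1304\,d\,\delta(u).
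\]
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item Item (1) contains Conjecture 1.5 of \cite{BL}. Item (3) shows that the analogue of this conjecture fails in dimension four. Item (4) is new for $d=5,6$.
\item The integrals in Items (1) and (4) are at least $\delta(u)$, by Lemmas \ref{deficit} and \ref{OFid}. Thus all three upper bounds have the optimal order.
\end{enumerate}
\end{rem}

The second result concerns the full Oseen--Frank energy.

\begin{thm}\label{thm2}
There is a convex, non-increasing function $\Lambda:(0,\infty)\to[0,\infty)$, finite at every point, such that the following hold for all $k_1,k_2,k_3>0$.
\begin{enumerate}
\item The hedgehog minimizes $E_k$ over $\cA_3$ if and only if $k_3\ge k_1\Lambda(k_2/k_1)$.
\item If $k_3>k_1\Lambda(k_2/k_1)$, it is the unique minimizer. Moreover, there is $C_k>0$ such that every $u\in\cA_3$ satisfies, for some $a\in B_1$,
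\[
|a|^2+\int_{\R^3}|\nabla u-\nabla h_a|^2\le C_k\big(E_k(u)-E_k(h)\big).
\]
\end{enumerate}
In particular, for any $k_1,k_2>0$, the hedgehog is the unique minimizer when $k_3$ is large enough.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item The substance of Item (1) is the finiteness of $\Lambda$. Condition \eqref{BLrange} gives $\Lambda(\kappa)<\infty$ only for $\kappa\ge(1+\delta_0)^{-1}\ge8/9$.
\item By \cite{Lin,Helein}, $\Lambda(\kappa)=0$ for $\kappa\ge1$ and $\Lambda(\kappa)\ge8(1-\kappa)$ for $\kappa<1$. We do not compute $\Lambda$. Our upper bound for it, like the constants in Items (1) and (2) of Theorem \ref{thm1}, comes from compactness and is not explicit.
\end{enumerate}
\end{rem}

In Section \ref{ident}, we write each energy deficit as a sum of squares minus a multiple of $Y_a$. In dimension three, the centre $a$ is arbitrary in this formula. The task is thus to choose $a$ so that $Y_a$ is controlled, and Proposition \ref{hardy} does this in terms of the bend and an arbitrarily small fraction of $\|\nabla v_a\|^2$. The centre is found by nearly minimizing $a\mapsto Y_a(u)$, so the singular set of $u$ never enters. As in the work of Bianchi and Egnell \cite{BE} on the Sobolev inequality, we then use the invariances of the problem to normalize a hypothetical sequence of counterexamples. Its limit has no bend, and Section \ref{rigid} shows that such a field in $\cX$ is a hedgehog. The proof of Proposition \ref{hardy} is completed in Section \ref{hardysec}. Theorem \ref{thm2} and Item (1) of Theorem \ref{thm1} are deduced in Section \ref{dim3}. Section \ref{higher} treats $d\ge4$.

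\section{Energy Identities}\label{ident}

We first recall two formulas for the deficit. The second is Lin's argument \cite{Lin} with the remainder kept.

\begin{lem}\label{deficit}
For every $u\in\cA_d$,
\begin{equation}\label{def1}
\delta(u)=\|\nabla v\|^2-(d-1)Y_0(u)
\end{equation}
and
\begin{equation}\label{def2}
\|\bb\|^2+\frac{d-3}{d-2}\|U\|^2\le\delta(u)\le\|\bb\|^2+2\|U\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Testing $-\Delta h=(d-1)h/r^2$ with $v$ and using $2h\cdot v=-|v|^2$, we get $2\int\nabla h:\nabla v=-(d-1)Y_0(u)$. This gives \eqref{def1}. By \eqref{decomp},
\[
|A|^2=\frac{S^2}{d-1}+|U|^2+|\bb|^2,\qquad \tr A^2=\frac{S^2}{d-1}+\tr U^2 .
\]
Consequently,
\[
|A|^2-\frac{S^2-\tr A^2}{d-2}=|\bb|^2+|U|^2+\frac{\tr U^2}{d-2}.
\]
The expression $S^2-\tr A^2$ is a sum of $2\times2$ minors of $\nabla u$, so its integral over $B_1$ is the same for $u$ and $h$. The right-hand side vanishes for $h$. Hence its integral equals $\delta(u)$, and \eqref{def2} follows from $|\tr U^2|\le|U|^2$.
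\end{proof}

In dimension three, the centre of comparison can be moved freely.

\begin{lem}\label{OFid}
For every $u\in\cA_3$ and every $a\in\R^3$,
\begin{align}
E_k(u)-E_k(h)&=k_1\big(\|\sigma_a\|^2-2Y_a(u)\big)+k_2\|\tau\|^2+k_3\|\bb\|^2,\label{OF1}\\
\|\nabla v_a\|^2&=\|\sigma_a\|^2+\|\tau\|^2+\|\bb\|^2 .\label{OF2}
\end{align}
In particular, $\delta(u)=E_{(1,1,1)}(u)-E_{(1,1,1)}(h)=\|\nabla v_a\|^2-2Y_a(u)$.
\end{lem}

\begin{proof}
Let $R>\max\{1,|a|\}$. The field $u/r_a$ belongs to $W^{1,1}(B_R)$, and $u$ is the outer normal on $\partial B_R$. By Newton's theorem, the integral of $1/r_a$ over $\partial B_R$ is $4\pi R$. The divergence theorem then gives
\[
\int_{B_R}\frac{S}{r_a}=4\pi R+\int_{B_R}\frac{u\cdot h_a}{r_a^2}.
\]
Since $S^2=\sigma_a^2+4S/r_a-4/r_a^2$, it follows that
\[
\int_{B_1}S^2-16\pi=\int_{B_R}S^2-16\pi R=\int_{B_R}\Big(\sigma_a^2-\frac{2|v_a|^2}{r_a^2}\Big).
\]
As $E_k(h)=16\pi k_1$, we obtain \eqref{OF1} by letting $R\to\infty$. Identity \eqref{OF2} is \eqref{divcurl} combined with $\curl h_a=0$. The last assertion follows by comparing the case $a=0$ with \eqref{def1}.
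\end{proof}

The next identity describes how the angle between $u$ and $h$ changes along the integral lines of $u$.

\begin{lem}\label{transport}
Let $u\in H^1_{\loc}(\R^d;\Sp^{d-1})$, $c:=u\cdot h$, and let $G$ be a polynomial. Then $G(c)u/r\in W^{1,1}_{\loc}$ and
\begin{equation}\label{tr1}
\dv\Big(\frac{G(c)\,u}{r}\Big)=\frac{G(c)\,\sigma}{r}+\frac{(d-1-c)G(c)+(1-c^2)G'(c)}{r^2}-\frac{G'(c)\,\bb\cdot v}{r}.
\end{equation}
In particular,
\begin{equation}\label{tr2}
\dv\Big(\frac{|v|^2u}{r}\Big)=\frac{|v|^2\sigma}{r}+(d-4)\frac{|v|^2}{r^2}+\frac{|v|^4}{r^2}+\frac{2\,\bb\cdot v}{r}.
\end{equation}
\end{lem}

\begin{proof}
The functions $G(c)u$ and $1/r$ belong to $H^1_{\loc}\cap L^\infty$ and to $W^{1,1}_{\loc}\cap L^2_{\loc}$ respectively, so the product rule applies. We have $\dv u=\sigma+(d-1)/r$ and $u\cdot\nabla r^{-1}=-c/r^2$. Since $\bb\cdot h=-\bb\cdot v$, we also have $u\cdot\nabla c=-\bb\cdot v+(1-c^2)/r$. These formulas give \eqref{tr1}. For \eqref{tr2}, take $G(c)=2(1-c)=|v|^2$.
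\end{proof}

We close this section with a lower bound for the distance between two hedgehogs.

\begin{lem}\label{sep}
There is $c_d>0$ such that, whenever $0<t\le|a-a'|/2$ and $0<R_1<R_2\le\infty$,
\[
\int_{\{R_1<r_a<R_2\}}|\nabla h_a-\nabla h_{a'}|^2\ge c_d\int_{R_1}^{R_2}\frac{t^2s^{d-3}}{(s+t)^2}\,ds .
\]
\end{lem}

\begin{proof}
On the cone where $h_a\cdot(a-a')\ge|a-a'|/2$, we have $r_{a'}\ge(x-a')\cdot h_a\ge r_a+t$. Since $|\nabla h_a|=\sqrt{d-1}/r_a$, on this cone
\[
|\nabla h_a-\nabla h_{a'}|\ge\frac1{r_a}-\frac1{r_a+t}=\frac{t}{r_a(r_a+t)}.
\]
It remains to integrate in polar coordinates about $a$.
\end{proof}

\section{Rigidity of Fields Without Bend}\label{rigid}

The goal of this section is the following Liouville theorem.

\begin{prop}\label{liouville}
If $u\in\cX$ and $\bb=0$ almost everywhere, then $u=h_a$ for some $a\in\R^3$.
\end{prop}

For minimizers in $\cA_3$, a statement of this kind is used in \cite{Ou,BL}. A related characterization of hedgehogs by a kinetic equation is given in \cite{BI}. In our situation no regularity beyond $H^1$ is available, so we cannot follow individual integral lines. We work with distributions instead, using two elementary facts.

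First, for $u\in H^1_{\loc}$, approximation by smooth maps gives
\[
\partial_l(u_l\,\partial_ju_i)-\partial_j(u_l\,\partial_lu_i)=\partial_lu_l\,\partial_ju_i-\partial_ju_l\,\partial_lu_i .
\]
When $\bb=0$, this identity and its trace read
\begin{equation}\label{riccati}
\dv(A_{ij}u)=(SA-A^2)_{ij},\qquad \dv(Su)=S^2-\tr A^2 .
\end{equation}
Second, suppose that $X\in L^2_{\loc}$, $\dv X\in L^1_{\loc}$ and $g\in H^1_{\loc}\cap L^\infty$. The mollifications of $g$ converge in $H^1_{\loc}$, and boundedly almost everywhere. Hence
\begin{equation}\label{product}
\dv(gX)=g\dv X+X\cdot\nabla g .
\end{equation}

\subsection{Umbilic fields}

We begin with the case in which $U$ vanishes as well. Here the dimension is arbitrary.

\begin{lem}\label{umbilic}
Suppose that $u\in H^1_{\loc}(\R^d;\Sp^{d-1})$ satisfies $\bb=0$ and $U=0$. Then $u$ is constant, or $u=\pm h_a$ for some $a\in\R^d$.
\end{lem}

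\begin{proof}
By \eqref{decomp}, $A=\lambda P$ with $\lambda:=S/(d-1)\in L^2_{\loc}$. The second identity in \eqref{riccati} becomes $\dv(\lambda u)=(d-2)\lambda^2$. Together with \eqref{product} and $u\cdot\nabla u_i=0$, this gives
\[
\partial_jA_{ij}=\partial_i\lambda-\dv(u_i\lambda u)=\partial_i\lambda-(d-2)\lambda^2u_i .
\]
Since $A$ is symmetric, we also have $\partial_jA_{ij}=\partial_j\partial_iu_j=(d-1)\partial_i\lambda$. Comparing the two expressions, we find
\[
\nabla\lambda=-\lambda^2u .
\]
Thus $\lambda\in W^{1,1}_{\loc}$, and $\theta:=\arctan\lambda$ satisfies $|\nabla\theta|\le1$. We identify $\theta$ with its Lipschitz representative, which takes values in $[-\pi/2,\pi/2]$. The set $O:=\{0<|\theta|<\pi/2\}$ is open.

If $O$ is empty, then $\lambda=0$ almost everywhere, because $\lambda$ is finite almost everywhere. In this case $u$ is constant. Otherwise, let $O'$ be a component of $O$. On $O'$ the function $1/\lambda$ is locally Lipschitz with gradient $u$, and therefore
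\[
\nabla\Big(x-\frac u\lambda\Big)=I-u\otimes u-P=0 .
\]
Hence $u=\lambda(x-a)$ on $O'$ for some $a$. It follows that $a\notin O'$ and that, with one choice of sign, $\theta=\pm\arctan(1/r_a)$ and $u=\pm h_a$ on $O'$. By continuity of $\theta$, any point of $\partial O'$ other than $a$ would belong to $O$, which is impossible. We conclude that $O'=\R^d\setminus\{a\}$.
\end{proof}

\subsection{A first integral along the director}

For a smooth family of straight lines in $\R^3$, the product of $U$ with the cross-sectional area of a thin bundle is constant along each line. This is a classical consequence of the optical equations of Sachs \cite{Sachs}. The next lemma is its weak form.

\begin{lem}\label{first}
If $u\in H^1_{\loc}(\R^3;\Sp^2)$ and $\bb=0$, then $\dv(U_{ij}u)=0$ for all $i,j$.
\end{lem}

\begin{proof}
Since $\bb=0$, we have $A=PAP$, so $A$ acts on the plane $u^\perp$. The Cayley--Hamilton theorem on this plane gives $SA-A^2=\frac12(S^2-\tr A^2)P$. By \eqref{riccati},
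\[
\dv(A_{ij}u)=\tfrac12P_{ij}\dv(Su).
\]
As $u\cdot\nabla P_{ij}=0$, the right-hand side equals $\dv(\frac12P_{ij}Su)$ by \eqref{product}. The lemma follows, since $U=A-\frac12SP$.
\end{proof}

We now evaluate this first integral at infinity. A line that carries a non-zero value must come in from infinity, where the far-field condition leaves too little room for inward-pointing directions.

\begin{proof}[Proof of Proposition \ref{liouville}]
We proceed in three steps.

\smallskip\noindent\textbf{Step 1. Integrability of $U$.} From $u=h+v$, we get
\[
U=\nabla v-\frac\sigma2P+\frac{u\otimes u-h\otimes h}{r}.
\]
Hence $U\in L^2(\R^3)$ by \eqref{HS}.

\smallskip\noindent\textbf{Step 2. A test function.} Fix $\varrho>0$ and $\varphi\in C_c^\infty(B_\varrho)$. Define
\[
\Phi(x,p):=\int_0^\infty\varphi(x+tp)\,dt,\qquad g(x):=\Phi\big(x,u(x)\big).
\]
The function $\Phi$ is smooth on $\R^3\times(\R^3\setminus\{0\})$ and satisfies $p\cdot\nabla_x\Phi=-\varphi(x)$. For $|p|=1$, it is bounded by $M:=2\varrho\sup|\varphi|$. Thus $g\in H^1_{\loc}\cap L^\infty$ and
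\[
u\cdot\nabla g=-\varphi+\nabla_p\Phi\cdot\bb=-\varphi .
\]
By Lemma \ref{first} and \eqref{product},
\begin{equation}\label{divg}
\dv(gU_{ij}u)=-\varphi\,U_{ij}.
\end{equation}
Let $|x|\ge\varrho$. If $u(x)\cdot x\ge0$, then the ray from $x$ in the direction $u(x)$ misses $B_\varrho$, and $g(x)=0$. If $u(x)\cdot x<0$, then $|v(x)|^2>2$. In both cases,
\begin{equation}\label{gbound}
|g|\le M|v|\qquad\text{outside }B_\varrho .
\end{equation}

\smallskip\noindent\textbf{Step 3. Evaluation at infinity.} For $R>\varrho$, choose $\zeta_R\in C_c^\infty(B_{2R})$ with $\zeta_R=1$ on $B_R$ and $|\nabla\zeta_R|\le C/r$. Testing \eqref{divg} with $\zeta_R$ and using \eqref{gbound}, we obtain
\[
\Big|\int\varphi\,U_{ij}\Big|=\Big|\int gU_{ij}\,u\cdot\nabla\zeta_R\Big|\le CM\int_{\{r>R\}}|U|\,\frac{|v|}{r}.
\]
Both $U$ and $v/r$ are in $L^2(\R^3)$, so the right-hand side tends to $0$ as $R\to\infty$. Since $\varphi$ is arbitrary, $U=0$. By Lemma \ref{umbilic}, $u$ is constant or equal to $\pm h_a$. Among these maps, only $h_a$ satisfies $Y_0(u)<\infty$.
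\end{proof}

\section{A Hardy Inequality Along the Director}\label{hardysec}

Hardy's inequality bounds $Y_a$ by the full gradient of $v_a$. We now show that, for a suitable centre, the derivative of $u$ along itself is enough, up to an arbitrarily small error.

\begin{prop}\label{hardy}
For every $\eps>0$, there is $C_\eps>0$ with the following property. For each $u\in\cX$, there is $a\in\R^3$ such that
\[
Y_a(u)\le\eps\|\nabla v_a\|^2+C_\eps\|\bb\|^2 .
\]
\end{prop}

We first treat sequences which converge weakly to a hedgehog.

\begin{lem}\label{vanish}
Let $u_j\in\cX$ have bend $\bb_j$. Suppose that $u_j-h_a$ is bounded in $\dot H^1$, that $u_j\to h_a$ almost everywhere, and that $\|\bb_j\|\to0$. Then $Y_a(u_j)\to0$.
\end{lem}

\begin{proof}
After a translation, $a=0$. Put $w_j:=u_j-h$ and $Z_j:=\big\||w_j|^2/r\big\|$. By H\"older's inequality and \eqref{HS}, for any $R>0$,
\[
\int_{\{r>R\}}\frac{|w_j|^4}{r^2}\le\|w_j\|_{L^6}^4\Big(\int_{\{r>R\}}r^{-6}\Big)^{1/3}\le\frac CR .
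\]
The integral over $B_R$ tends to $0$ by dominated convergence, because $|w_j|\le2$. Hence $Z_j\to0$.

Next, we test \eqref{tr2}, with $d=3$, against the cut-off $\zeta_R$ from the preceding proof. Every term on the right-hand side is integrable over $\R^3$. The term containing $\nabla\zeta_R$ is at most $C\int_{\{r>R\}}|w_j|^2/r^2$, which tends to $0$ as $R\to\infty$. Therefore
\[
Y_0(u_j)=\int\Big(\frac{|w_j|^2\dv w_j}{r}+\frac{|w_j|^4}{r^2}+\frac{2\,\bb_j\cdot w_j}{r}\Big)
\le\|\dv w_j\|\,Z_j+Z_j^2+2\|\bb_j\|\,\|w_j/r\| .
\]
By \eqref{HS} and \eqref{divcurl}, $\|\dv w_j\|$ and $\|w_j/r\|$ are bounded. The right-hand side thus tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
Suppose that the assertion fails for some $\eps>0$. Then there are $u_j\in\cX$ with
\begin{equation}\label{contra}
Y_a(u_j)>\eps\|\nabla(u_j-h_a)\|^2+j\,\|\bb_j\|^2\qquad\text{for all }a\in\R^3 .
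\end{equation}

\noindent\textbf{Step 1. Normalization.} Let $m_j:=\inf_aY_a(u_j)$. If $m_j=0$, then $\bb_j=0$ by \eqref{contra}. Proposition \ref{liouville} then gives $u_j=h_a$ for some $a$, and \eqref{contra} fails for this $a$. Hence $m_j>0$.

Choose $a_j$ with $Y_{a_j}(u_j)\le2m_j$, and replace $u_j$ by $u_j(a_j+m_jx)$. This operation permutes the centres and divides all three integrals in \eqref{contra} by $m_j$. So \eqref{contra} still holds, and now
\begin{equation}\label{normal}
Y_0(u_j)\le2,\qquad Y_a(u_j)\ge1\quad\text{for all }a\in\R^3 .
\end{equation}
Taking $a=0$ in \eqref{contra}, we get $\|\nabla(u_j-h)\|^2\le2/\eps$ and $\|\bb_j\|^2\le2/j$.

\smallskip\noindent\textbf{Step 2. The limiting map.} Along a subsequence, $u_j-h$ converges to $u_\infty-h$ weakly in $\dot H^1$ and almost everywhere. In particular, $u_\infty\in\cX$. Since $u_j\to u_\infty$ strongly in $L^2_{\loc}$, the bend $\bb_j=(\nabla u_j)u_j$ converges to the bend of $u_\infty$ in the sense of distributions. Thus $u_\infty$ has no bend, and $u_\infty=h_a$ for some $a$ by Proposition \ref{liouville}.

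\smallskip\noindent\textbf{Step 3. Contradiction.} Since $h_a-h\in\dot H^1$, the sequence $u_j-h_a$ is bounded in $\dot H^1$. Lemma \ref{vanish} yields $Y_a(u_j)\to0$, which contradicts \eqref{normal}.
\end{proof}

\section{Minimality and Stability in Dimension Three}\label{dim3}

We now prove Theorem \ref{thm2} and Item (1) of Theorem \ref{thm1}. For $\kappa>0$, $K\ge0$ and $u\in\cA_3$, let
\[
\cE_{\kappa,K}(u):=E_{(1,\kappa,K)}(u)-E_{(1,\kappa,K)}(h).
\]
By homogeneity, we may assume $k=(1,\kappa,K)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We divide the argument into four steps.

\smallskip\noindent\textbf{Step 1. Large bend constant.} Fix $\kappa>0$. Put $\mu:=\min\{1,\kappa\}$ and $K_0:=1+2C_{\mu/4}$, with the constant from Proposition \ref{hardy}. Given $u\in\cA_3$, let $a$ be the centre which that proposition provides for $\eps=\mu/4$. By \eqref{OF1} and \eqref{OF2},
\begin{equation}\label{large}
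\cE_{\kappa,K_0}(u)\ge\mu\|\nabla v_a\|^2+(K_0-1)\|\bb\|^2-2Y_a(u)\ge\frac\mu2\|\nabla v_a\|^2 .
\end{equation}

\noindent\textbf{Step 2. The threshold.} For fixed $u$, the function $\cE_{\kappa,K}(u)$ is affine in $(\kappa,K)$ and non-decreasing in both variables. The set
\[
\mathcal M:=\big\{(\kappa,K)\in(0,\infty)\times[0,\infty):\ \cE_{\kappa,K}\ge0\text{ on }\cA_3\big\}
\]
is therefore relatively closed and convex, and it is preserved when $\kappa$ or $K$ increases. By \eqref{large}, it contains a point above every $\kappa>0$. Hence
\[
\Lambda(\kappa):=\min\{K:(\kappa,K)\in\mathcal M\}
\]
is finite, convex and non-increasing. This proves Item (1).

\smallskip\noindent\textbf{Step 3. Stability above the threshold.} Let $K>\Lambda(\kappa)$. Since $\cE_{\kappa,\Lambda(\kappa)}\ge0$, we have $(K-\Lambda(\kappa))\|\bb\|^2\le\cE_{\kappa,K}(u)$. Combining this with \eqref{large}, we get
\begin{equation}\label{stab}
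\frac\mu2\|\nabla v_a\|^2\le\cE_{\kappa,K}(u)+K_0\|\bb\|^2\le\Big(1+\frac{K_0}{K-\Lambda(\kappa)}\Big)\cE_{\kappa,K}(u).
\end{equation}

\noindent\textbf{Step 4. Location of the centre.} Outside $B_1$, we have $v_a=h-h_a$. For $a\ne0$, Lemma \ref{sep} with the centres $0$ and $a$, and with $t=|a|/2$, $R_1=1$, $R_2=\infty$, gives
\[
\|\nabla v_a\|^2\ge c_3\,\frac{|a|^2}{4+2|a|}.
\]
If $|a|<1$, this bound and \eqref{stab} give the estimate in Item (2). If $|a|\ge1$, they show that $\cE_{\kappa,K}(u)$ is at least a positive constant depending only on $\kappa$ and $K$. In that case the estimate holds with the centre $0$. Indeed, $Y_0(u)\le16\pi$, so Lemma \ref{OFid} gives
\[
\min\{1,\kappa,K\}\,\|\nabla v\|^2\le\cE_{\kappa,K}(u)+32\pi .
\]
Finally, if $u$ is a minimizer, the estimate forces $a=0$ and $u=h$.
\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{thm1}]
By Lemma \ref{OFid} and \eqref{def2}, $\cE_{1,0}(u)=\delta(u)-\|\bb\|^2\ge0$ on $\cA_3$. Thus $\Lambda(1)=0$, and Item (2) of Theorem \ref{thm2} applies to $k=(1,1,1)$.
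\end{proof}

\section{Stability in Higher Dimensions}\label{higher}

In this section the centre is fixed at the origin. By \eqref{def1}, it suffices to estimate $Y_0(u)$. The coefficient $d-4$ in \eqref{tr2} explains why dimension four is special.

\subsection{Proof of (2) in Theorem \ref{thm1}}

Let $d=4$ and $\ell(t):=\log(e+1/t)$. If $\delta(u)=0$, then $\bb=0$ and $U=0$ by \eqref{def2}, and $u=h$ by Lemma \ref{umbilic}. It remains to show that $Y_0(u)\le C\delta(u)\,\ell(\delta(u))^2$ when $\delta(u)>0$. If this fails, there are $u_j\in\cA_4$ such that $\delta_j:=\delta(u_j)>0$ and $y_j:=Y_0(u_j)$ satisfy
\[
y_j>j\,\delta_j\,\ell(\delta_j)^2\ge\delta_j .
\]

\noindent\textbf{Step 1. Normalization.} Replace $u_j$ by $u_j(\sqrt{y_j}\,x)$, and set $w_j:=u_j-h$. Then $w_j$ vanishes outside $B_{L_j}$, where $L_j:=y_j^{-1/2}$ satisfies $\log L_j\le\ell(\delta_j)$. All the integrals in Lemma \ref{deficit} are divided by $y_j$. Hence, with $\bb_j$ and $U_j$ computed from the rescaled maps,
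\begin{equation}\label{norm4}
Y_0(u_j)=1,\qquad\|\nabla w_j\|^2\le4,\qquad\|\bb_j\|^2+\tfrac12\|U_j\|^2\le\frac1{j\,\ell(\delta_j)^2}.
\end{equation}

\noindent\textbf{Step 2. The limiting map.} Along a subsequence, $w_j$ converges to $u_\infty-h$ weakly in $\dot H^1$ and almost everywhere. The quantities $\bb_j$ and $U_j$ are linear in $\nabla u_j$, with bounded coefficients that converge almost everywhere. So $u_\infty$ satisfies $\bb=0$ and $U=0$. By Lemma \ref{umbilic} and $Y_0(u_\infty)\le1$, we have $u_\infty=h_a$ for some $a$. If $a\ne0$, Lemma \ref{sep} shows that $\nabla(h_a-h)\notin L^2(\R^4)$. Thus $a=0$. By dominated convergence,
\begin{equation}\label{inner}
\int_{B_R}\frac{|w_j|^2}{r^2}\to0\qquad\text{for every }R>0 .
\end{equation}

\noindent\textbf{Step 3. The far field.} Fix $R\ge1$ and let $\omega:=\max\{\log(r/R),0\}$. We multiply \eqref{tr2} by $\omega$ and integrate by parts. Since $u_j\cdot\nabla\omega=(1-\frac12|w_j|^2)/r$ for $r>R$, the result is
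\[
\int_{\{r>R\}}\Big(1-\frac{|w_j|^2}2\Big)\frac{|w_j|^2}{r^2}
+\int\omega\Big(\frac{|w_j|^2\dv w_j}{r}+\frac{|w_j|^4}{r^2}+\frac{2\,\bb_j\cdot w_j}{r}\Big)=0 .
\]
We drop the non-negative term $\omega|w_j|^4/r^2$. We have $\omega/r\le1/R$ everywhere, and $\omega\le\ell(\delta_j)$ wherever $w_j\ne0$. Using \eqref{norm4} and the Sobolev inequality in $\R^4$, we obtain
\[
\int_{\{r>R\}}\frac{|w_j|^2}{r^2}\le\frac{\|w_j\|_{L^4}^4}{2R^2}+\frac{\|\dv w_j\|\,\|w_j\|_{L^4}^2}{R}+2\,\ell(\delta_j)\|\bb_j\|\le\frac CR+\frac2{\sqrt j}.
\]
Add \eqref{inner} and let $j\to\infty$. Since $Y_0(u_j)=1$, we get $1\le C/R$, which is false for large $R$. \qed

\subsection{Proof of (3) in Theorem \ref{thm1}}

We move the centre of the hedgehog slowly, across many scales. Let $0<\eps\le1/16$ and $T:=\log(1/\eps)$. Define
\[
\eta(r):=\begin{cases}1,&r\le\eps^{1/2},\\[1mm] \dfrac4T\log\dfrac{\eps^{1/4}}{r},&\eps^{1/2}<r<\eps^{1/4},\\[2mm] 0,&r\ge\eps^{1/4},\end{cases}
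\qquad u_\eps(x):=h\big(x-\eps\,\eta(|x|)\,e_1\big).
\]
Then $u_\eps\in\cA_4\setminus\{h\}$. It equals $h_{\eps e_1}$ on $B_{\eps^{1/2}}$ and $h$ outside $B_{\eps^{1/4}}$, so $\bb$ and $U$ vanish in these two regions. In the shell between them, $z:=x-\eps\eta e_1$ satisfies $|z|\ge r/2$, and
\[
\nabla u_\eps=\frac1{|z|}P\big(I-\eps\,\eta'(r)\,e_1\otimes h\big).
\]
Since the decomposition \eqref{decomp} is orthogonal,
\[
|\bb|^2+|U|^2\le\Big|\nabla u_\eps-\frac{P}{|z|}\Big|^2\le\frac{64\,\eps^2}{T^2r^4}.
\]
By \eqref{def2}, $\delta(u_\eps)\le C\eps^2/T$. The function $t\,\ell(t)^2$ is increasing for small $t$. Hence, for small $\eps$,
\begin{equation}\label{upper}
\delta(u_\eps)\,\ell\big(\delta(u_\eps)\big)^2\le C\eps^2T .
\end{equation}

Now let $a\in\R^4$ be arbitrary. We apply Lemma \ref{sep} with $t=\eps/4$. If $|a|\ge\eps/2$, we use the annulus with centre $0$ and radii $\eps^{1/4}$ and $1$, where $u_\eps=h$. Otherwise $|a-\eps e_1|\ge\eps/2$, and we use the annulus with centre $\eps e_1$ and radii $\eps$ and $\frac12\eps^{1/2}$, where $u_\eps=h_{\eps e_1}$. In both cases $R_1\ge t$ and $\log(R_2/R_1)\ge T/4$. Therefore
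\[
\int_{B_1}|\nabla u_\eps-\nabla h_a|^2\ge c_4\,\frac{t^2}4\log\frac{R_2}{R_1}\ge\frac{c_4}{256}\,\eps^2T .
\]
Together with \eqref{upper}, this proves Item (3) along any sequence $\eps\to0$. \qed

\subsection{Proof of (4) in Theorem \ref{thm1}}

For $d\ge5$ no compactness is needed. We apply \eqref{tr1} with
\[
G(c):=(1-c)(8+c),
\]
for which $G(1)=0$ and $|G'|\le9$ on $[-1,1]$. Expanding the products gives
\begin{align*}
&(d-1-c)G+(1-c^2)G'-\frac{G^2}4\\
&\qquad=(1-c)\Big[2(d-1)+(d-5)(6+c)+1-c+\frac34c^2+\frac14c^3\Big].
\end{align*}
On $[-1,1]$, we have $1-c+\frac34c^2+\frac14c^3\ge1-c+\frac12c^2\ge\frac12$. Since $1-c=|v|^2/2$, it follows that
\[
(d-1-c)G+(1-c^2)G'-\frac{G^2}4\ge\Big(d-1+\frac14\Big)|v|^2 .
\]
Let $u\in\cA_d$, and write $Y:=Y_0(u)$ and $\delta:=\delta(u)$. The field $G(c)u/r$ vanishes outside $B_1$, so the right-hand side of \eqref{tr1} has integral zero. Using $G\sigma/r\ge-\sigma^2-G^2/(4r^2)$, we obtain
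\[
\Big(d-1+\frac14\Big)Y\le\|\sigma\|^2+9\|\bb\|\sqrt Y .
\]
By \eqref{divcurl} and Lemma \ref{deficit}, $\|\sigma\|^2\le\delta+(d-1)Y$ and $\|\bb\|^2\le\delta$. Hence
\[
\frac Y4\le\delta+9\sqrt{\delta Y}\le163\,\delta+\frac Y8 ,
\]
that is, $Y\le1304\,\delta$. By \eqref{def1}, $\|\nabla v\|^2\le\big(1+1304(d-1)\big)\delta\le1304\,d\,\delta$. This completes the proof of Theorem \ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren and E.~H. Lieb, Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} \textbf{128} (1988), 483--530.

\bibitem{AG} F.~Alouges and J.-M. Ghidaglia, Minimizing Oseen--Frank energy for nematic liquid crystals: algorithms and numerical results, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{66} (1997), 411--447.

\bibitem{BE} G.~Bianchi and H.~Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} \textbf{100} (1991), 18--24.

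\bibitem{BI} P.~Bochard and R.~Ignat, Kinetic formulation of vortex vector fields, \emph{Anal. PDE} \textbf{10} (2017), 729--756.

\bibitem{BL} P.~Bousquet and X.~Lamy, On the minimality of the radial singularity in nematic liquid crystals, arXiv:2609.36972 (2026).

\bibitem{BCL} H.~Brezis, J.-M. Coron and E.~H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} \textbf{107} (1986), 649--705.

\bibitem{CT} R.~Cohen and M.~Taylor, Weak stability of the map $x/|x|$ for liquid crystal functionals, \emph{Comm. Partial Differential Equations} \textbf{15} (1990), 675--692.

\bibitem{CLR} A.~Contreras, X.~Lamy and R.~Rodiac, Boundary regularity of weakly anchored harmonic maps, \emph{C. R. Math. Acad. Sci. Paris} \textbf{353} (2015), 1093--1097.

\bibitem{Helein} F.~H\'elein, Minima de la fonctionnelle \'energie libre des cristaux liquides, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{305} (1987), 565--568.

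\bibitem{Hong} M.-C. Hong, On the J\"ager--Kaul theorem concerning harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{17} (2000), 35--46.

\bibitem{HY} Y.~Huang and Y.~Yu, Biaxial disclinations around a spherical colloid, arXiv:2601.12065 (2026).

\bibitem{JK} W.~J\"ager and H.~Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, \emph{J. Reine Angew. Math.} \textbf{343} (1983), 146--161.

\bibitem{KO} D.~Kinderlehrer and B.~Ou, Second variation of liquid crystal energy at $x/|x|$, \emph{Proc. Roy. Soc. London Ser. A} \textbf{437} (1992), 475--487.

\bibitem{Lin} F.-H. Lin, A remark on the map $x/|x|$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{305} (1987), 529--531.

\bibitem{Ou} B.~Ou, Uniqueness of $x/|x|$ as a stable configuration in liquid crystals, \emph{J. Geom. Anal.} \textbf{2} (1992), 183--194.

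\bibitem{Sachs} R.~Sachs, Gravitational waves in general relativity. VI. The outgoing radiation condition, \emph{Proc. Roy. Soc. London Ser. A} \textbf{264} (1961), 309--338.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} \textbf{18} (1983), 253--268.

\end{thebibliography}

\end{document}
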